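\documentclass[fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Selection of Hexagons, Rhombs and Rolls in Arrays of Coupled Piecewise Linear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arrays of Murali-Lakshmanan-Chua circuits show hexagonal, rhombic and roll patterns in simulations. We ask which pattern minimizes the Lyapunov function of a large, strongly coupled, unforced array near the Turing threshold, when all configurations compete. The answer depends on the distances $a\le b$ from the uniform state to the two breakpoints of the diode. We prove that the ground states are asymptotically hexagons if and only if $b\ge2a$, and rolls if and only if $b=a$. In between, an explicit rhombic pattern does better than both, and we prove that it is selected when $b/a\le11/10$ or $b/a$ is close to $2$. The main step is a sharp inequality: a statistically homogeneous solution $u\ge-1$ of $\nabla^2u+u=0$ in the plane has mean square at most $2/3$, with equality only for hexagons.
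\end{abstract}
\tableofcontents

\section{Introduction}

Spots and stripes are seen on animal coats, in convecting fluids, in chemical reactors and in networks of electronic circuits. Turing's linear theory \cite{turing} accounts for their wavelength. It does not decide their shape, because in an isotropic medium every superposition of critical plane waves grows at the same rate. The choice among these superpositions is made by the nonlinearity.

\subsection{Turing patterns in cellular nonlinear networks}

In cellular nonlinear networks the nonlinearity is usually a Chua's diode, whose characteristic is piecewise linear. The linear theory of Turing patterns in such networks was developed by Gora\c{s}, Chua and Leenaerts \cite{goras}, and rhombs produced by forcing at the boundary were studied in \cite{perez}. Lakshmanan and Muruganandam \cite{lm} (see also \cite{mml}) considered arrays of Murali-Lakshmanan-Chua (MLC) circuits. They gave conditions for the linear instability. Their simulations showed hexagons in the unforced array, and rhombs and rolls under forcing. Why one pattern is preferred to another was left open.

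\subsection{Pattern selection}

For smooth kinetics, selection is usually studied through amplitude equations for finitely many modes \cite{cross,dionne,pena}. An energy criterion for spots against stripes was proposed in \cite{marquez}. In the standard cubic equations rolls and hexagons coexist over a range of parameters, and the rhombic mixed mode joining them is unstable. Amplitude equations compare only patterns built from the chosen modes. Moreover, they are not available for a Chua's diode, since all its nonlinear Taylor coefficients vanish.

Optimality among all configurations has recently been proved for some sharp interface energies: for lamellae in the Ohta-Kawasaki model \cite{reggiani}, and for the triangular crystal in the planar liquid drop model \cite{drop}. Those results do not cover the onset of a Turing instability.

\subsection{Present study}

We show that the piecewise linear array obeys a different selection rule. Near threshold, its ground states maximize the mean square among all critical waves that fit between the two breakpoints. We solve this extremal problem in the ranges stated in the abstract, assuming no symmetry, no periodicity and no bound on the number of modes.

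Section 2 states the results. Section 3 collects the tools, which adapt Zygmund's fourth moment argument \cite{zygmund} and the gradient comparison of Kr\"oger \cite{kroger} and Bakry and Qian \cite{bakry}. Hexagons are treated in Sec.~4, and rhombs and rolls in Sec.~5. Section 6 returns to the array. No simulations are used.

\section{Two-dimensional array of MLC circuits}

\subsection{The model and its energy}

The unforced $N\times N$ array of \cite{lm} is
\begin{equation}
\dot x=y-h(x)+D_1\Delta x,\qquad \dot y=-\sigma y-\beta x+D_2\Delta y.
\end{equation}
Here $\sigma,\beta,D_1,D_2>0$, and $\Delta$ is the five point Laplacian with zero flux or periodic boundary conditions. The function $h$ is continuous. Its slope is $m_0$ between two breakpoints $x_1<x_2$, and $m_1,m_2>m_0$ to their left and right.

Let $(x_0,y_0)$ be a uniform steady state with $x_1<x_0<x_2$, and put
\[
a=x_0-x_1,\qquad b=x_2-x_0,\qquad u=x-x_0.
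\]
The ratio $b/a$ is set by the dc offset of the diode. Changing signs if necessary, we take $a\le b$. Write $h(x)=h(x_0)+m_0u+G'(u)$, where $G$ vanishes on $[-a,b]$ and is positive and quadratic outside it.

Let $K=\sigma-D_2\Delta$, and let $\av{\cdot}$ denote the average over cells. The steady states are the critical points of
\begin{equation}
\En(u)=\tfrac12\av{u\,(m_0-D_1\Delta+\beta K^{-1})u}+\av{G(u)}.
\end{equation}
We call its global minimizers \emph{ground states}.

This energy gives a Lyapunov function of the Brayton-Moser type \cite{brayton}. With $q=y-y_0+\beta K^{-1}u$ we have $\dot u=q-\En'(u)$ and $\dot q=-Kq+\beta K^{-1}\dot u$, so
\[
\frac{d}{dt}\Big[\En+\frac{\av{qKq}}{2\beta}\Big]\le-\av{\En'(u)^2}-\Big(\frac{\sigma^2}{\beta}-1\Big)\av{q^2}.
\]
Thus for $\sigma^2\ge\beta$ the ground states form a Lyapunov stable set.

\subsection{Turing threshold}

Let $d=D_2/D_1$, and assume $c=\sqrt{\beta d}-\sigma>0$. For an eigenvalue $\lambda$ of $-\Delta$, completing the square gives
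\begin{equation}\label{symbol}
m_0+D_1\lambda+\frac{\beta}{\sigma+D_2\lambda}=-\mu+W(\lambda/\kappa^2),\qquad W(X)=\frac{c^2(X-1)^2}{d(\sigma+cX)},
\end{equation}
where
\[
\mu=-m_0+\sigma/d-2\sqrt{\beta/d},\qquad \kappa^2=c/D_2.
\]
So $\mu$ is the distance above threshold and $\kappa$ measures the critical wavenumber. We fix $\sigma$, $\beta$, $d$, $a$, $b$, $m_1-m_0$ and $m_2-m_0$, and let
\begin{equation}\label{limit}
\mu\downarrow0,\qquad\kappa\to0,\qquad\mu\kappa^2N^2\to\infty.
\end{equation}
There is no upper restriction on $N$.

\subsection{Selected patterns}

Let $k_1,k_2,k_3$ be unit vectors with sum zero. Define $\eta\in[0,\frac12]$ by
\[
\frac{1+4\eta}{1+2\eta^2}=\min\Big(\frac ba,2\Big),
\]
and for $z\in\mathbb R^2$ put
\begin{equation}\label{vstar}
v_*(z)=a\,\frac{\cos k_1\!\cdot\!z+2\eta(\cos k_2\!\cdot\!z+\cos k_3\!\cdot\!z)}{1+2\eta^2},\qquad
M(a,b)=\frac{a^2(1+8\eta^2)}{2(1+2\eta^2)^2}.
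\end{equation}
The numerator of $v_*$ has the form $\cos2X+4\eta\cos X\cos Y$, so $v_*$ ranges over $[-a,\min(b,2a)]$. Its mean square is $M(a,b)$. The pattern consists of rolls if $b=a$, with $M=a^2/2$, and of regular hexagons if $b\ge2a$, with $M=2a^2/3$. Otherwise it has only rhombic symmetry.

A \emph{copy} of a function $v$ is its image under a rigid motion. A sequence of states is \emph{locally $v$} if the following holds for all $L,\varepsilon>0$: for a fraction of cells $n$ tending to one, the values $u_{n+j}$, $|j|\le L/\kappa$, are within root mean square distance $\varepsilon$ of the values at $\kappa j$ of some copy of $v$.

\begin{theorem}\label{array}
There is an absolute constant $\delta_0>0$ such that, in the limit \eqref{limit}, any states with $\En(u)\le\min\En+o(\mu)$ have the following properties.

(i) If
\begin{equation}\label{range}
1\le b/a\le11/10\qquad\text{or}\qquad b/a\ge2-\delta_0,
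\end{equation}
then $\En(u)=-\frac12\mu M(a,b)+o(\mu)$ and the states are locally $v_*$.

(ii) For every ratio $1<b/a<2$, we have $\En(u)\le-\frac12\mu M(a,b)+o(\mu)$, and the states are locally neither rolls nor regular hexagons.
\end{theorem}

In particular, in case (i) penta-hepta defects and grain boundaries occupy a vanishing fraction of the array. For comparison, the caption of the figure showing unforced hexagons in \cite{lm} corresponds to $\mu\approx0.034$, $\kappa\approx0.43$, $\mu\kappa^2N^2\approx63$ and $b/a=2$. The value $\sigma=0.92$ quoted in the text there gives $b/a\approx1.74$ instead.

By a \emph{wave} we mean a bounded real random solution of $\nabla^2u+u=0$ on $\mathbb R^2$ whose law is invariant under translations. A random translate of a periodic solution is an example.

\begin{theorem}\label{waves}
(i) Every wave $u\ge-1$ satisfies $\E u^2\le2/3$. Equality holds if and only if $u$ is almost surely a copy of $\frac23\sum_j\cos k_j\!\cdot\!z$.

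(ii) Under \eqref{range}, every wave with $-a\le u\le b$ satisfies $\E u^2\le M(a,b)$. Equality holds if and only if $u$ is almost surely a copy of $v_*$.
\end{theorem}

For instance, every nonconstant real Laplace eigenfunction $\phi$ on any flat two-dimensional torus has mean square at most $\frac23(\min\phi)^2$, whatever the multiplicity of the eigenvalue.

\section{Bounded waves of critical wavenumber}

By ergodic decomposition it suffices to prove Theorem~\ref{waves} for ergodic waves. All derivatives of a wave are bounded, and integration by parts gives
\begin{equation}\label{parts}
\E u=0,\qquad \E\big[u^n|\nabla u|^2\big]=\frac{\E u^{n+2}}{n+1}\quad(n\ge0).
\end{equation}

\subsection{A single triad}

A \emph{triad} is a function $v=\sum_{j=1}^3A_j\cos(k_j\!\cdot\!z+\theta_j)$ with $A_j\ge0$ and unit vectors $k_j$ of sum zero. Translations change the phases arbitrarily, subject only to preserving $\varphi=\sum\theta_j$ modulo $2\pi$. We write
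\[
T=\tfrac12\sum A_j^2,\qquad R=\sum A_j,\qquad\alpha=-\min v.
\]

\begin{lemma}\label{triad}
Every triad satisfies
\begin{equation}\label{schur}
T\le\tfrac12\alpha^2+\tfrac16(R-\alpha)^2.
\end{equation}
If $-a\le v\le b$, then $T\le M(a,b)$, with equality only for copies of $v_*$. In particular $T\le\frac23\alpha^2$.
\end{lemma}

\begin{proof}
We may take $A_1\ge A_2\ge A_3$ and $\varphi=\lambda\pi$ with $0\le\lambda\le1$. For any angles $\psi_j\ge0$ with sum $\pi$, put $\alpha_0=\sum A_j\cos\psi_j$. Evaluate $v$ at the phases $\lambda\psi_j$ and at the phases $\pi-(1-\lambda)\psi_j$. Since $\cos\lambda\psi+\cos(1-\lambda)\psi\ge1+\cos\psi$ on $[0,\pi]$, we get
\begin{equation}\label{osc}
\alpha\ge\alpha_0,\qquad\alpha+\max v\ge\alpha_0+R.
\end{equation}
The first inequality is strict if $A_3>0$ and $\varphi\ne0$.

Suppose that $A_3=0$ or $A_1A_2>A_3(A_1+A_2)$. With $\psi=(0,0,\pi)$ we have $\alpha_0^2\ge2T$, with equality only for rolls. Both assertions follow.

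Otherwise the numbers $p_j=\sqrt{A_1A_2A_3}/A_j$ are the sides of a possibly degenerate triangle. Let $\psi_j$ be its angles. Since $A_1=p_2p_3$, and cyclically, the cosine rule gives
\[
\alpha_0=\tfrac12\sum p_j^2,\qquad \alpha_0+R=\tfrac12\Big(\sum p_j\Big)^2,\qquad 2T=R^2-2p_1p_2p_3\sum p_j.
\]
Schur's inequality $\sum_{\rm cyc}p_1^2(p_1-p_2)(p_1-p_3)\ge0$ is exactly \eqref{schur} with $\alpha_0$ in place of $\alpha$. Since $\alpha\ge\alpha_0\ge R/2$, this proves \eqref{schur}.

Now keep $\sum p_j$ and $\sum p_j^2$ fixed and decrease $p_1p_2p_3$. This increases $T$ strictly, and it can be continued until one $p_j$ vanishes or the two largest coincide. In the first case the original $T$ is less than $a^2/2$. In the second case the amplitudes become $A,2\tau A,2\tau A$ with $0<\tau\le\frac12$. By \eqref{osc}, $A(1+2\tau^2)\le a$ and $2A(1+\tau)^2\le a+b$. Hence
\[
T\le\min\Big\{\frac{a^2(1+8\tau^2)}{2(1+2\tau^2)^2},\ \frac{(a+b)^2(1+8\tau^2)}{8(1+\tau)^4}\Big\}.
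\]
On $[0,\frac12]$ the first expression increases strictly and the second decreases strictly. If $b\le2a$ they cross at $\tau=\eta$. So $T\le M(a,b)$ for all $b\ge a$. Equality forces the amplitudes of $v_*$ and $\alpha_0=a$, hence also $\varphi=0$.
\end{proof}

\subsection{Third and fourth moments}

Let $u$ be ergodic. Translations act unitarily on square integrable random variables, with spectral projections $\Pi(\cdot)$. The spectral measure $\nu=\|\Pi(\cdot)u(0)\|^2$ is carried by the unit circle $\Gamma$. A pair of atoms $\pm k$, each of mass $A^2/4$, is a mode of amplitude $A$. Allowing zero amplitudes, the modes fall into at most countably many triads. There may also be continuous spectrum.

\begin{lemma}\label{moments}
The spectral measure of $u^2-\E u^2$ is at most $2\,\nu*\nu$. Moreover
\begin{equation}\label{m34}
\E u^4=3(\E u^2)^2-\frac38\sum_{\rm modes}A^4,\qquad \E u^3\le\frac32\sum_{\rm triads}A_1A_2A_3.
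\end{equation}
\end{lemma}

\begin{proof}
Cut $\Gamma$ into $6n$ equal open arcs $I$ whose ends are not atoms. Put $u_I=\Pi(I)u$ and $\nu_I=\nu(I)$. An arc is the intersection of $\Gamma$ with a half plane. By M.~Riesz's theorem and transference \cite{coifman}, half plane projections are uniformly bounded on $L^p$ for each $1<p<\infty$. Hence $u_I$ is an $L^4$ limit of smooth spectral cutoffs of $u$ inside $I$, and the spectral measure of $u_Iu_J$ is carried by $I+J$.

As in \cite{zygmund}, we use that a nonzero vector is a sum of two unit vectors in at most one way. The sets $I+J$ for different unordered pairs therefore meet only at $0$. By ergodicity, $\Pi(\{0\})=\E$.

Consequently $|u_I|^2$ and $|u_J|^2$ are uncorrelated for $J\ne\pm I$, that is, $\E|u_Iu_J|^2=\nu_I\nu_J$. Also, $2(|u_I|^2-\nu_I)$ is the part of $u^2$ with frequencies in $(I-I)\setminus\{0\}$. These sets lie in a shrinking punctured disc, so $\sum_I(\E|u_I|^4-\nu_I^2)\to0$ as $n\to\infty$.

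The spectral mass of $u^2-\E u^2$ on $I+J$ is thus $4\nu_I\nu_J$ if $J\ne\pm I$. Up to errors whose sum tends to zero, it is $\nu_I^2$ if $J=I$ and $0$ if $J=-I$. Letting $n\to\infty$ gives the first assertion, and
\[
\E u^4=3(\E u^2)^2-3\lim\sum_I\nu_I^2.
\]
This is the stated formula.

Finally, $I+J$ meets $\Gamma$ only if $J$ is $I$ turned through $\pm120^\circ$, and then only in the arc $H$ midway between them. So $\E u^3\le\sum(\nu_I\nu_J\nu_H)^{1/2}$, summed over these ordered pairs. Each triad accounts for twelve pairs, and each of these terms tends to $A_1A_2A_3/8$. Once finitely many triads are set aside, the remaining terms total at most $2\,\E u^2\max\nu_I^{1/2}$, with the maximum over the remaining arcs. This can be made arbitrarily small.
\end{proof}

\subsection{A gradient bound}

We use the comparison method of \cite{kroger,bakry}, with a radial solution as the model.

\begin{lemma}\label{gradient}
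A bounded solution $u\ge-1$ of $\nabla^2u+u=0$ in the plane satisfies
\[
|\nabla u|^2\le\tfrac57(1+u)\big(\tfrac52-u\big).
\]
\end{lemma}

\begin{proof}
Assume $u\not\equiv0$. For real $n\ge1$, let $U''+nU'/r+U=0$ with $U(0)=1$, $U'(0)=0$. Then $U$ decreases to a first minimum $-j_n<0$. Define $\Phi$ on $[-j_n,1]$ by $\Phi(U)=U'^2$. It is smooth on $(-j_n,1]$, with $\Phi'=2U''$. Let
\[
\mathcal K_n=\{(X,Y):-j_n\le X\le1,\ Y^2\le\Phi(X)\}.
\]

Take $n>1$, and let $\lambda$ be the least positive number for which $\lambda\mathcal K_n$ contains all values of $(u,|\nabla u|)$. We claim that $\lambda\le1/j_n$. Suppose not. By minimality and compactness, some limit $f$ of translates of $u/\lambda$ touches the boundary of $\mathcal K_n$ at $z=0$. We have $f\ge-1/\lambda>-j_n$, so $P=|\nabla f|^2-\Phi(f)$ is smooth and attains its maximum $0$ there. Also
\[
\nabla^2P=2|{\rm Hess}\,f|^2-(2+\Phi'')|\nabla f|^2+f\Phi'.
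\]
If $\nabla f(0)=0$, then $f(0)=1$ and $\nabla^2P\ge1-2/(n+1)>0$. Otherwise $\nabla P=0$ shows that the Hessian has eigenvalues $U''$ and $nU'/r$, where $U(r)=f(0)$. The differential equation then gives $\nabla^2P=2n(n-1)U'^2/r^2>0$. Both cases are impossible at a maximum, which proves the claim.

Now let $n\downarrow1$. The values of $(u,|\nabla u|)$ lie in $\lambda\mathcal K_1$ for some $\lambda\le1/j_1$. Here $U$ is the Bessel function $J_0$, and $j_1=0.4027\ldots>2/5$. If $r_i$ are the positive zeros of $J_1$, then
\[
\Phi''=-2+\frac{2J_2(r)}{rJ_1(r)}=-2+\sum_i\frac4{r_i^2-r^2},
\]
so $\Phi''$ is a decreasing function of $U$.

The difference $\Phi(U)-(1-U)(U+j_1)/(1+j_1)$ vanishes at $-j_1$ and has a double zero at $1$. It is first convex and then concave, so it is nonpositive. Therefore $|\nabla u|^2\le(\lambda-u)(u+\lambda j_1)/(1+j_1)$, and the lemma follows.
\end{proof}

\subsection{A triad in an arbitrary background}

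Fix a triad of the ergodic wave $u$, and let $\Lambda$ be the lattice generated by its wave vectors. Put
\[
v=\Pi(\Lambda)u,\qquad w=u-v,\qquad s=\E w^2=\E u^2-T.
\]
By ergodicity, the eigenfunctions $e_\ell$ of the translations can be taken of modulus one. Those with $\ell\in\Lambda$ span an algebra closed under conjugation. So $\Pi(\Lambda)$ is the conditional expectation on the $\sigma$-field $\F$ which they generate. Hence $v$ is a triad obeying the same bounds as $u$. The remainder $w$ is an ergodic wave, with spectral measure $\nu_w$ carried by $\Gamma'=\Gamma\setminus\Lambda$.

Two distinct unit circles centred on $\Lambda$ meet only at points of $\Lambda$, as one sees from the distances $1$, $\sqrt3$ and $2$. So the sets $\ell+\Gamma'$ are disjoint, and $e_\ell w(z)$ is orthogonal to $w(z')$ for $\ell\ne0$. It follows that
\begin{equation}\label{cond}
\E[w(z)\,|\,\F]=0,\qquad\E[w(z)w(z')\,|\,\F]=\int\cos k\!\cdot\!(z-z')\,d\nu_w(k).
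\end{equation}
Thus the background cannot become quiet at the points where $v$ comes close to a bound. By continuity, \eqref{cond} holds almost surely for all $z,z'$ at once. We may therefore choose these points according to $v$.

\begin{lemma}\label{local}
Let $u\ge-1$, and put $\delta=1-\alpha$, $\bar A=R/3$ and $\zeta^2=\frac16\sum(A_j-\bar A)^2$. Then
\begin{equation}\label{one}
\delta\ge\tfrac{24}{35}s.
\end{equation}
If $0.82\le R\le2$, then also
\begin{gather}
s\le4(1-R/2)^2,\label{twoa}\\
0.32\,s\le(1-1.489\bar A)^2+0.101\,\zeta^2.\label{twob}
\end{gather}
\end{lemma}

\begin{proof}
At a minimum of $v$, the conditional means of $u$, $u^2$ and $|\nabla u|^2$ are $-\alpha$, $\alpha^2+s$ and $s$. Lemma~\ref{gradient} gives $24s\le5\delta(7-2\delta)$, which implies \eqref{one}.

For the other bounds we use $\E[(1+u(z_+))(1+u(z_-))\,|\,\F]\ge0$. Take $|\varphi|\le\pi$ and $\gamma=\varphi/3$. Let $\tau\in\{\frac12,\frac47\}$ and $r=4\arccos\tau$. For each $i$, choose $z_0$ where the $i$th phase is $\gamma$ and the other two are $\pi+\gamma$. Put $z_\pm=z_0\pm\frac r2k_i$. Then
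\[
(1+v(z_+))(1+v(z_-))=(1-S_i\cos\gamma)^2-C_i^2\sin^2\gamma,
\]
where
\[
S_i=(1-2\tau^2)A_i+\tau(R-A_i),\qquad C_i=A_i\sin\tfrac r2+(R-A_i)\sin\tfrac r4\ge0.82R>\tfrac23.
\]
The product is convex in $\cos\gamma\in[\frac12,1]$. Its value at $\frac12$ is $(1-S_i)^2+S_i-\frac34S_i^2-\frac34C_i^2$, and $S_i-\frac34S_i^2\le\frac13$. So the product is at most $(1-S_i)^2$.

If $k$ makes an angle $\theta$ with $k_1$, the Jacobi-Anger expansion gives
\[
\frac13\sum_i\cos(r\,k\!\cdot\!k_i)=J_0(r)+2\sum_{n\ge1}(-1)^nJ_{6n}(r)\cos6n\theta.
\]
Since $0<r<6$, all $J_{6n}(r)$ with $n\ge1$ are positive, and the maximum is at $\theta=\pi/6$. Averaging over $i$ and using \eqref{cond}, we obtain
\[
-\frac{1+2\cos(\sqrt3\,r/2)}3\;s\le\frac13\sum_i(1-S_i)^2.
\]
For $\tau=\frac12$ the coefficient of $s$ is $0.256\ldots$ and $S_i=R/2$. This gives \eqref{twoa}. For $\tau=\frac47$ we have $r=3.8502\ldots$, and the coefficient is $0.3209\ldots$. The right side is then $(1-\frac{73}{49}\bar A)^2+2(\frac{11}{49})^2\zeta^2$, which gives \eqref{twob}.
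\end{proof}

\section{Hexagonal patterns}

We now prove Theorem~\ref{waves}(i). Let $u\ge-1$ be ergodic with $\E u^2\ge2/3$. Multiplying by a factor at most one, we arrange that $\E u^2=2/3$. If some triad has $s=0$, Lemma~\ref{triad} identifies $u$ as the hexagonal pattern. Its minimum is $-1$, so the factor was one and we are done.

Suppose then that $s>0$ for every triad. We show that the triads must interact strongly, and then that they are too weak to do so.

\subsection{The interaction required}

By Lemma~\ref{gradient}, for any constant $c_0$,
\[
\E\big[(u-c_0)^2(25+15u-10u^2-14|\nabla u|^2)\big]\ge0.
\]
By \eqref{parts} this reads
\[
9c_0^2-20c_0+\tfrac{50}3+(15+34c_0)\,\E u^3-\tfrac{44}3\,\E u^4\ge0.
\]
Take $c_0=9/17$ and insert \eqref{m34}. We get
\begin{equation}\label{need}
\sum_{\rm triads}\Big(\frac92A_1A_2A_3+\frac12\sum_jA_j^4\Big)\ge\frac1{11}\Big(\frac{26}9+\frac{180}{17}-\frac{729}{289}\Big)>0.995.
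\end{equation}

\subsection{Exclusion of a dominant triad}

We claim that every triad has $T<2/5$. Suppose instead that $0<s\le4/15$, and put $\xi=1-R/2$. From $2T\le R^2\le6T$ we get $0.89\le R\le2$, so $0\le\xi\le0.56$. From $T\le\frac23\alpha^2$ we get $\delta\le\frac14$.

First we show that $\xi\ge1.05s$. For $s\le1/5$ this follows from \eqref{twoa}. For $1/5\le s\le4/15$, substitute $\bar A=\frac23(1-\xi)$ and $\zeta^2=\frac19(4\xi-2\xi^2)-\frac s3$ in \eqref{twob}. This gives
\[
s\le0.0002+0.17\,\xi+2.73\,\xi^2.
\]
If $\xi\le1.05s$, the right side is at most $(0.001+0.179+0.803)s<s$, which is impossible.

Next, \eqref{schur} with $T=\frac23-s$ becomes
\[
\tfrac32s\ge\delta(1-\delta+\xi)+\xi(1-\xi).
\]
In the ranges found, the right side does not increase when $\delta$ and $\xi$ are replaced by their lower bounds $\frac{24}{35}s$ and $1.05s$. Hence
\[
\tfrac32\ge1.7357-0.853\,s>1.508.
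\]
This contradiction proves the claim.

\subsection{Bound on a single triad}

Put $Q=2T=3\bar A^2+6\zeta^2$, so that $Q<0.8$. We claim that
\begin{equation}\label{product}
A_1A_2A_3\le0.087.
\end{equation}
If $\bar A\le0.438$, this follows from $A_1A_2A_3\le\bar A^3<0.0841$. Otherwise \eqref{twob} gives
\[
1.061\,\zeta^2\ge L(\bar A):=\tfrac{16}{75}-0.48\bar A^2-(1-1.489\bar A)^2.
\]
The function $L$ is concave and increases for $\bar A\le0.55$. Moreover $L(0.438)>0$ and $L(0.478)>0.02056>1.061\times0.01936$.

The bound $Q<0.8$ implies $\bar A<0.55$. If $\bar A\ge0.478$, we would have $Q\ge3(0.478)^2+6(0.01936)>0.8$. So $\bar A<0.478$, and concavity gives $\zeta^2\ge0.484(\bar A-0.438)$.

Three numbers with sum $0$ and sum of squares $6\zeta^2$ have product at most $2\zeta^3$. Thus
\[
A_1A_2A_3\le\bar A^3-3\bar A\zeta^2+2\zeta^3.
\]
The right side decreases in $\zeta$ on its whole range $0\le\zeta\le\bar A$. Replace $\zeta^2$ by $0.484(\bar A-0.438)$. The resulting function of $\bar A$ has second derivative at least $6\bar A-2.904+0.5(\bar A-0.438)^{-1/2}$, so it is convex on $[0.438,0.478]$. Its values at the ends are below $0.0841$ and $0.0869$. This proves \eqref{product}.

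\subsection{Summation over all triads}

Since $\sum_{i<j}A_i^2A_j^2\ge\sqrt{3Q}\,A_1A_2A_3$, each term on the left of \eqref{need} is at most
\[
Y(Q)=\tfrac12Q^2+\big(\tfrac92-\sqrt{3Q}\big)\min\big\{(Q/3)^{3/2},\,0.087\big\}.
\]
Let $Q_*=3(0.087)^{2/3}=0.5890\ldots$. The function $Y$ is increasing, and it is convex on each of $[0,Q_*]$ and $[Q_*,0.8]$. The values of $Q$ for the different triads add up to at most $4/3$.

To bound a finite sum of values of $Y$, we may suppose that this total equals $4/3$. If two arguments lie outside $\{0,Q_*,0.8\}$, convexity lets us move them in opposite directions, without decreasing the sum, until one reaches this set. Only three cases remain:
\begin{center}
\begin{tabular}{l|l}
\hline
nonzero values of $Q$ & upper bound for $\sum Y(Q)$\\ \hline
$0.8,\ \ 8/15$ & $0.5768+0.3848=0.9616$\\
$Q_*,\ \ 4/3-Q_*$ & $0.4494+0.5386=0.9880$\\
$Q_*,\ \ Q_*,\ \ 4/3-2Q_*$ & $0.8988+0.0571=0.9559$\\ \hline
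\end{tabular}
\end{center}
The left side of \eqref{need} is therefore at most $0.988$. This contradiction proves Theorem~\ref{waves}(i). By scaling, it also proves part (ii) for $b\ge2a$.\qed

\section{Transition from hexagons to rhombs and rolls}

In this section $a=1$ and $1\le b\le2$.

\subsection{Competitors close to a triad}

\begin{lemma}\label{gap}
Let $u$ be an ergodic wave with $-1\le u\le b$ and $\E u^2\ge M(1,b)$. Either $u$ is a copy of $v_*$, or every triad satisfies $s>0.02\,\E u^2$. If $b\le11/10$, the constant $0.02$ can be replaced by $0.066$.
\end{lemma}

\begin{proof}
If $s=0$ for some triad, apply Lemma~\ref{triad}. Otherwise fix a triad. We first bound the conditional third moment $\Theta=\E[w(z)^3\,|\,\F]$. Its expansion in the $e_\ell$ has coefficients of modulus $|\E[w^2\,\overline{we_\ell}]|$. Since $w^2$ has no frequencies longer than $2$,
\[
|\Theta|\le\sum_{\ell\in\Lambda}\|\Pi(\ell+\Gamma')w^2\|\;\nu_w\{k:|k+\ell|\le2\}^{1/2}.
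\]
The sets $\ell+\Gamma'$ are disjoint and avoid $0$. By Lemma~\ref{moments}, the squares of the first factors add up to at most $2s^2$. The terms with $|\ell|=1$ vanish by the same lemma, because any representation of $\ell+k$ as a sum of two unit vectors uses $\ell$, and $\nu_w(\{\ell\})=0$.

For a given $k\in\Gamma'$, we count the other $\ell$ with $|k+\ell|\le2$. There is $\ell=0$. There are at most three of length $\sqrt3$ and three of length $2$, since these must have $k\cdot\ell<0$. Those of length $\sqrt7$ lie in an arc of less than $82^\circ$ and belong to two regular hexagons, so there are at most four. There are no longer ones. The count is at most $11$, and the Cauchy-Schwarz inequality gives $\Theta^2\le22s^3$.

Now let $\delta=\min(1+\min v,\ b-\max v)$. At the corresponding extremum of $v$ we have $w\ge-\delta$, after changing the sign of $w$ if necessary. By \eqref{cond}, $\delta>0$. The inequality $\E[(w+\delta)(\delta w-s)^2\,|\,\F]\ge0$ gives $\Theta\ge s^2/\delta-\delta s$. Together with the bound on $\Theta$, this implies
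\[
s\le24\,\delta^2.
\]

Put $\omega=\delta/b$. Then $v$ takes values in $(1-\omega)[-1,b]$, so Lemma~\ref{triad} gives $T\le(1-\omega)^2\E u^2$. Since $\E u^2\ge\frac12$,
\[
2\omega-\omega^2\le s/\E u^2\le48\,b^2\omega^2.
\]
Hence $\omega\ge2/(48b^2+1)$. The left inequality now gives both constants.
\end{proof}

\subsection{Rhombs close to hexagons}

Suppose that Theorem~\ref{waves}(ii) fails for ergodic waves $u_n$ with bounds $b_n\uparrow2$. Uniformly bounded solutions form a compact set under locally uniform convergence. So a subsequence converges in law to a wave $u\ge-1$ with $\E u^2\ge2/3$. By part (i), $u$ is hexagonal. Hence $\E u_n^2\to2/3$ and $\E u_n^3\to4/9$.

Let $T_n$ be the largest mean square of a triad of $u_n$. By \eqref{m34} and the inequality of means,
\[
\E u_n^3\le(2T_n/3)^{1/2}\,\E u_n^2.
\]
So $T_n\to2/3$, contrary to Lemma~\ref{gap}. This proves the existence of $\delta_0$.

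\subsection{Rolls and rhombs close to them}

Let $b\le11/10$, and let $u$ be ergodic with $\E u^2\ge M(1,b)$. Duffin and Schaeffer \cite{duffin} proved that a real entire function of exponential type at most one, with $|f|\le B$ on the real line, satisfies $f'^2+f^2\le B^2$ there. Applied to $u-(b-1)/2$ along each line, this gives
\[
|\nabla u|^2\le(1+u)(b-u).
\]

Scale $u$ down so that $\E u^2=\frac12$. This preserves the bounds and the ratios $s/\E u^2$. Multiply the gradient inequality by $u^2$ and use \eqref{parts} and \eqref{m34}. We find
\[
\sum_{\rm modes}A^4\ge2-b-2(b-1)\E u^3\ge0.9-0.3\sum_{\rm triads}A_1A_2A_3.
\]
Here $\sum A^2\le1$. Let the largest $A^2$ be $1-e$. Since $\sum A_1A_2A_3\le3^{-3/2}$ and $\sum A^4\le1-e$, we have $e<0.16$.

Bounding the largest amplitude in each triad by one gives $\sum A_1A_2A_3\le e/2$. Therefore
\[
(1-e)^2+e^2\ge0.9-0.15e,\qquad\text{that is,}\qquad e(1.85-2e)\le0.1.
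\]
Thus $e\le0.1/1.53<0.066$. The triad containing the largest mode has $s/\E u^2\le e$, so by Lemma~\ref{gap} the original wave is a copy of $v_*$. This completes the proof of Theorem~\ref{waves}.\qed

\section{Ground states of the array}

We now deduce Theorem~\ref{array}. Below, $W$ stands for the operator $W(-\Delta/\kappa^2)$.

\subsection{Trial states}

Choose $q_1=(p,0)$ and $q_{2,3}=(-p/2,\pm p')$, with small $p,p'>0$ given by
\[
2-2\cos p=\kappa^2,\qquad4-2\cos(p/2)-2\cos p'=\kappa^2.
\]
Replace $k_j\!\cdot\!z$ by $q_j\!\cdot\!n$ in \eqref{vstar}. The resulting lattice function $\tilde v$ solves $-\Delta\tilde v=\kappa^2\tilde v$. It takes values in $[-a,b]$, because $\sum q_j=0$.

Put $u_n=\chi(n/N)\tilde v_n$, where $\chi$ is smooth, $0\le\chi\le1$, and $\chi$ has compact support in the open unit square. Then $G(u)=0$ and $(\Delta/\kappa^2+1)u=O(1/(\kappa N))$. By \eqref{symbol} and \eqref{limit}, $\av{uWu}=o(\mu)$. Also $\av{u^2}\to M(a,b)\int\chi^2$. Letting $\int\chi^2\to1$, we obtain
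\begin{equation}\label{upper}
\min\En\le-\tfrac12\mu M(a,b)+o(\mu).
\end{equation}

\subsection{Passage to a wave}

Let $u$ be as in Theorem~\ref{array}. By \eqref{symbol} and \eqref{upper},
\begin{equation}\label{apriori}
\av{uWu}+2\av{G(u)}\le\mu\big(\av{u^2}-M(a,b)+o(1)\big).
\end{equation}
Since $G$ grows quadratically, $\av{u^2}$ is bounded. Both terms on the left are therefore $O(\mu)$. The form of $W$ then shows that $\av{u(-\Delta)u}=O(\kappa^2)$, and that
\begin{equation}\label{weak}
(\Delta/\kappa^2+1)u=(1-\Delta/\kappa^2)g\qquad\text{with}\quad\av{g^2}=O(\mu).
\end{equation}

We average over translations, as in \cite{sandier}. Extend $u$ periodically, after even reflection in the zero flux case. Regard it as a step function on squares of side $\kappa$, and translate it by a uniform random vector. The bounds on $u$ and its differences make the laws of these random fields tight in $L^2_{\rm loc}$, by the discrete Rellich theorem.

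Let $u_\infty$ be any limit in law. Its law is invariant under translations. Since $\av{G(u)}\to0$, it takes values in $[-a,b]$, and $\av{u^2}\to\E u_\infty^2$. Testing \eqref{weak} against smooth functions of compact support shows that $\nabla^2u_\infty+u_\infty=0$. So $u_\infty$ is a wave, and \eqref{apriori} gives
\[
\E u_\infty^2\ge M(a,b).
\]

Under \eqref{range}, Theorem~\ref{waves} shows that every such limit is almost surely a copy of $v_*$. This means that the states are locally $v_*$. The bound $\En(u)\ge-\frac12\mu\av{u^2}$ then matches \eqref{upper}, which proves (i).

If $1<b/a<2$, Lemma~\ref{triad} shows that rolls and regular hexagons with values in $[-a,b]$ have mean square less than $M(a,b)$. Together with \eqref{upper}, this proves (ii).\qed

\section{Conclusions}

Near the Turing threshold of a strongly coupled MLC array, the position of the uniform state between the breakpoints decides the pattern of least energy. Hexagons are selected exactly when $b\ge2a$, and rolls exactly when $b=a$. The outer slopes of the diode do not enter. On leaving either regime the ground state deforms continuously into rhombs, in contrast with the standard cubic amplitude equations.

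For $11/10<b/a<2-\delta_0$ we have not proved that the rhombs \eqref{vstar} are globally optimal, and our $\delta_0$ is not explicit. In that interval they beat rolls and hexagons, and by Lemma~\ref{gap} they beat every other ergodic wave with at least $98$ per cent of its mean square in one triad. We expect them to be optimal throughout. The theorems also do not say which metastable pattern is reached from given initial data, and they do not cover the transitions under periodic forcing observed in \cite{lm}.

\end{document}
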